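\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Genus one homologically fibered knots]
{Quadratic reciprocity yields a genus one homologically fibered knot in every lens space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short elementary proof of Nozaki's theorem on the existence of genus one homologically fibered knots in all lens spaces.
 The deepest arithmetic fact that we quote is quadratic reciprocity.
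 In particular, the proof needs neither the Chebotarev density theorem nor Dirichlet's theorem on primes in arithmetic progressions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

Fibered knots exist in all connected oriented closed 3-manifolds, but the genus of the fiber cannot be prescribed.
Morimoto~\cite{Mor89} found lens spaces without a fibered knot of genus one, and Baker~\cite{Bak14} counted such knots in each lens space.

One may ask instead that the complement of a Seifert surface be a product only on the level of homology.
This leads to the homologically fibered knots of Goda and Sakasai~\cite{GoSa13}.
The least genus of such a knot in a 3-manifold $X$ is Sakasai's invariant $\hc(X)$ (see \cite{Sak17} and Definition~\ref{def:hc}).
Our aim is to give a simpler proof of the following result.

\begin{theorem}[Nozaki~{\cite[Theorem~1.1]{Noz18}}]\label{thm:main}
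 For all coprime integers $p\geq2$ and $q$, there is a homologically fibered knot of genus one in $L(p,q)$, and $\hc(L(p,q))=1$.
\end{theorem}

The only earlier proof known to us is the original one.
It uses binary quadratic forms to reduce the theorem to finding a prime, in a given class modulo $p$, for which $p(p+4)$ or $p(p-4)$ is a quadratic residue.
(The role of these two numbers is credited there to Sakasai.)
The prime comes from the Chebotarev density theorem, after a case-by-case study of the square roots lying in a cyclotomic field.
Related equations were solved by Edmonds~\cite[Theorem~3.2]{Edm05} with Dirichlet's theorem and by Sekino~\cite{Sek19} with Chebotarev's theorem.

We keep a subfamily of Nozaki's surfaces and replace the number theory.
The surfaces require only the following statement.

\begin{theorem}\label{thm:divisor}
 For all coprime integers $p\geq2$ and $q$, there are $c,d,u\in\Z$ and a sign $\varepsilon=\pm1$ such that
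 \[d \mid pc(c+1)-\varepsilon \quad\text{and}\quad d\equiv qu^2 \pmod p.\]
\end{theorem}

Two observations make its proof short.
First, the product of $p(p+4)$ and $p(p-4)$ is $p^2-16$ up to a square, so a single Jacobi symbol takes care of the sign $\varepsilon$.
Second, $d$ need not be prime, and its class matters only up to squares.
It is therefore enough to show that a certain divisor sum does not vanish on a whole residue class, and one averaging identity does this.
No number fields, quadratic forms, $L$-functions or theorems on the distribution of primes are used.

Section~\ref{sec:Surface} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:divisor}, and Section~\ref{sec:Jacobi} proves the latter.
Homology is taken with integer coefficients.
We present $L(p,q)$ as the result of $(-p/q)$-surgery on an unknot in $S^3$.

\section{Seifert surfaces and proof of Theorem~\ref{thm:main}}\label{sec:Surface}

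We begin by recalling the terminology of \cite{GoSa13}, \cite{Sak17} and \cite{Noz18}.

\begin{definition}\label{def:hc}
 Let $\Sigma$ be a Seifert surface of genus $g$ for a knot in a connected oriented closed 3-manifold $X$.
 The complement $M:=X\setminus\Int(\Sigma\times[-1,1])$ is a \emph{homology cobordism} if both inclusions $\Sigma\times\{\pm1\}\hookrightarrow M$ induce isomorphisms on homology.
 In that case $\partial\Sigma$ is a \emph{homologically fibered knot of genus $g$}.
 The least $g$ for which $X$ contains such a knot is denoted by $\hc(X)$.
\end{definition}

It suffices to check the condition on $H_1$.
Indeed, $M$ is connected and has non-empty boundary, so $H_3(M)=0$ and $H_2(M)$ is free.
Its Euler characteristic is half that of $\partial M$, namely $1-2g$.
Hence $H_1(M)\cong\Z^{2g}$ forces $H_2(M)=0$.

The next lemma is one direction of the case $v=0$ of Nozaki's criterion \cite[Section~2]{Noz18}.
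We prove it by a direct computation of the kind used by Sekino~\cite{Sek19,Sek20}.

\begin{lemma}\label{lem:surface}
 Suppose that $a,b,c,u\in\Z$ satisfy
 \begin{equation}\label{eq:det}
  pc(c+1)-b(pa+qu^2)=\pm1.
 \end{equation}
 Then $L(p,q)$ contains a homologically fibered knot of genus one.
\end{lemma}

\begin{proof}
 Let $\Sigma\subset S^3$ be a genus one surface made of a disk and two bands, with core curves $\alpha$ and $\beta$ meeting once.
 Write $\alpha^\pm,\beta^\pm$ for their copies in $\Sigma\times\{\pm1\}$, and orient the cores so that $\lk(\beta,\alpha^+)=\lk(\alpha,\beta^+)+1$.
 By twisting the bands and passing one through the other, we arrange that
 \[\lk(\alpha,\alpha^+)=a,\quad \lk(\beta,\beta^+)=b,\quad \lk(\alpha,\beta^+)=c.\]
 Take an unknot $U$ far from $\Sigma$, and pass it $|u|$ times through the first band so that $\lk(U,\alpha)=u$ and $\lk(U,\beta)=0$.
 After $(-p/q)$-surgery on $U$, the surface $\Sigma$ lies in $L(p,q)$.
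 Let $M$ be its complement there.

 By Alexander duality, the linking numbers with $\alpha$, $\beta$ and $U$ identify $H_1(S^3\setminus(\Sigma\cup U))$ with $\Z^3$.
 The meridian and longitude of $U$ become $(0,0,1)$ and $(u,0,0)$.
 Thus $H_1(M)=\Z^3/\Z\rho$, where $\rho=(qu,0,-p)$.
 The triples $(\alpha^+,\beta^+,\rho)$ and $(\alpha^-,\beta^-,\rho)$ are the columns of
 \[
 \begin{pmatrix}
  a & c & qu\\
  c+1 & b & 0\\
  u & 0 & -p
 \end{pmatrix}
 \quad\text{and}\quad
 \begin{pmatrix}
  a & c+1 & qu\\
  c & b & 0\\
  u & 0 & -p
 \end{pmatrix}.
 \]
 Both determinants equal the left-hand side of \eqref{eq:det}, so both triples are bases of $\Z^3$.
 Therefore $\{\alpha^+,\beta^+\}$ and $\{\alpha^-,\beta^-\}$ are bases of $H_1(M)$, and $M$ is a homology cobordism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
 Take $c,d,u,\varepsilon$ as in Theorem~\ref{thm:divisor}, and write $d=pa+qu^2$ and $pc(c+1)-\varepsilon=bd$.
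 Then \eqref{eq:det} holds, and Lemma~\ref{lem:surface} provides the knot.
 The complement of a disk in $L(p,q)$ has first homology $\Z/p\neq0$, so $\hc(L(p,q))\neq0$.
\end{proof}

\section{Jacobi symbols and proof of Theorem~\ref{thm:divisor}}\label{sec:Jacobi}

We recall what we need about the Jacobi symbol from \cite[Chapter~5, Section~2]{IrRo90}.
For $D\in\Z$ and odd $n>0$, the symbol $\Leg{D}{n}$ is the product of the Legendre symbols $\Leg{D}{l}$ over the prime factors $l$ of $n$, counted with multiplicity.
It is multiplicative in each argument, and it is non-zero exactly when $\gcd(D,n)=1$.
The reciprocity law states that, for odd $n,n'>0$,
\[\Leg{2}{n}=(-1)^{(n^2-1)/8},\qquad \Leg{n'}{n}=(-1)^{(n-1)(n'-1)/4}\Leg{n}{n'}.\]
In particular, for $D>0$ the symbol $\Leg{D}{n}$ depends only on $n$ modulo $4D$.

\begin{lemma}\label{lem:sign}
 If $p\geq6$ and $q$ are coprime, then there is an odd $m>0$ with $m\equiv q\pmod p$ and $\Leg{p^2-16}{m}=-1$.
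\end{lemma}

\begin{proof}
 The only pairs of squares differing by $16$ are $(0,16)$ and $(9,25)$.
 Hence some prime $l$ has odd exponent in $P:=p^2-16>0$.
 Choose $k>0$ such that
 \begin{itemize}
  \item $k\equiv1$ modulo $p$ and modulo each odd prime factor $l'\neq l$ of $P$;
  \item if $l$ is odd, then $k\equiv1\pmod 8$ and $k$ is a non-residue modulo $l$;
  \item if $l=2$, then $k\equiv5\pmod 8$.
 \end{itemize}
 The Chinese remainder theorem allows this, because no odd prime divides both $p$ and $P$, and because $l=2$ implies $8\nmid p$ (if $8\mid p$, then $2$ has exponent $4$ in $P$).
 Since $k\equiv1\pmod4$, reciprocity gives $\Leg{l}{k}=-1$ and $\Leg{l'}{k}=1$ for all other primes $l'\mid P$.
 Thus $\Leg{P}{k}=-1$.

 Now choose $m_0>0$ congruent to $q$ modulo $p$, and to $1$ modulo each prime that divides $2P$ but not $p$.
 Then $m_0$ is coprime to $2P$, and one of $m_0$ and $km_0$ is the required $m$.
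\end{proof}

The condition $\Leg{D}{m}=1$ does not make $D$ a square modulo $m$.
The next lemma shows that this becomes true once we move $m$ within its residue class and remove a square factor.

\begin{lemma}\label{lem:square}
 Let $D>0$, and let $m>0$ be odd with $\Leg{D}{m}=1$.
 Then there are integers $d,v>0$ such that $dv^2\equiv m\pmod{4D}$ and $D$ is a square modulo $d$.
\end{lemma}

\begin{proof}
 In this proof, $\equiv$ denotes congruence modulo $N:=4D$.
 For $n>0$, put $\chi(n):=\Leg{D}{n}$ if $n$ is odd and $\chi(n):=0$ if $n$ is even.
 Then $\chi$ is completely multiplicative and has period $N$.
 For $n$ with prime factorization $\prod_l l^{e_l}$, set
 \[r(n):=\sum_{i\mid n}\chi(i)=\prod_l\bigl(1+\chi(l)+\dots+\chi(l)^{e_l}\bigr).\]
 A factor on the right is $0$ if $\chi(l)=-1$ and $e_l$ is odd, and is at least $1$ otherwise.
 So $r(n)\geq0$ for all $n$, and $r(n)\geq1$ if $n$ is a square.

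 It suffices to find $n\equiv m$ with $r(n)\neq0$.
 Indeed, write such an $n$ as $dv^2$ with $d$ square-free.
 Each prime $l\mid d$ is coprime to $N$ and has odd exponent in $n$, so $\chi(l)=1$.
 Thus $D$ is a square modulo each such $l$, and hence modulo $d$.

 Suppose then that $r(n)=0$ for all $n\equiv m$.
 Since $r(1)=1$, we have $m\not\equiv1$.
 Define
 \[
 h(n):=\begin{cases}
  1 & \text{if $n\equiv1$,}\\
  -1 & \text{if $n\equiv m$,}\\
  0 & \text{otherwise,}
 \end{cases}
 \qquad
 G(s,t):=\sum_{1\leq i\leq s}\ \sum_{1\leq j\leq t}\chi(i)h(ij).
 \]
 Any $N$ consecutive entries in the $i$th row of the array $\bigl(\chi(i)h(ij)\bigr)_{i,j}$ add up to zero, since either $\chi(i)=0$ or $ij$ runs through all classes modulo $N$.
 The same holds for columns, because the array is symmetric: as $\chi(1)=\chi(m)=1$, the condition $h(ij)\neq0$ implies $\chi(i)\chi(j)=1$, and so $\chi(i)=\chi(j)$.
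 Discarding rows and columns $N$ at a time, we get $|G(s,t)|\leq N^2$.

 Let $x\geq1$.
 The pair $(i,j)$ occurs in $G(t,x/t)$ exactly when $i\leq t\leq x/j$.
 Integrating term by term and collecting the pairs with $ij=n$, we obtain
 \begin{equation}\label{eq:average}
  \sum_{1\leq n\leq x}h(n)r(n)\log\frac{x}{n}=\int_1^x G(t,x/t)\,\frac{dt}{t}\leq N^2\log x.
 \end{equation}
 By our supposition, no term on the left is negative.
 Take $x=(2KN)^2$ for an integer $K>0$.
 There are $K$ integers $w\equiv1$ with $1\leq w\leq KN$, and for each of them the term $n=w^2$ is at least $\log4>1$.
 Hence $K\leq2N^2\log(2KN)$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:divisor}}]
 For $p\leq5$, take $c=u=\varepsilon=1$, so that $pc(c+1)-\varepsilon=2p-1$.
 If $q\equiv\pm1\pmod p$, then $d=\pm1$ works.
 Otherwise $p=5$ and $q\equiv\pm3\pmod5$, and $d=\pm3$ divides $2p-1=9$.

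 Let $p\geq6$, and take $m$ from Lemma~\ref{lem:sign}.
 Since
 \[\Leg{p(p+4)}{m}\Leg{p(p-4)}{m}=\Leg{p^2-16}{m}=-1,\]
 we can choose $\varepsilon=\pm1$ so that $D:=p(p+4\varepsilon)$ satisfies $\Leg{D}{m}=1$.
 Take $d$ and $v$ from Lemma~\ref{lem:square}.
 Both are coprime to $2p$, and $dv^2\equiv q\pmod p$.
 Thus $d\equiv qu^2\pmod p$, where $u$ is an inverse of $v$ modulo $p$.
 As $2p$ is invertible modulo $d$, there is $c\in\Z$ for which $2pc+p$ is a square root of $D$ modulo $d$.
 Then $d$ divides
 \[(2pc+p)^2-D=4p\bigl(pc(c+1)-\varepsilon\bigr),\]
 and therefore it divides $pc(c+1)-\varepsilon$.
\end{proof}

\begin{example}
 For $L(13,2)$ we may take $m=41$, $\varepsilon=1$ and $D=221\equiv4^2\pmod{41}$.
 Then $d=41$, $u=v=1$ and $c=17$ will do.
 The resulting solution of \eqref{eq:det} is $(a,b,c,u)=(3,97,17,1)$, since $13\cdot17\cdot18-97\cdot41=1$.
\end{example}

\begin{remark}
 The tools in this section are classical.
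 The integer $k$ in Lemma~\ref{lem:sign} comes from the usual proof that a non-square is a non-residue modulo some prime \cite[Chapter~5, Section~2]{IrRo90}.
 Forcing one of two signs to succeed is also the device of \cite{Edm05} and \cite{Sek19}, where $-1$ plays the role of our $p^2-16$.

 The statement of Lemma~\ref{lem:square} is not new.
 It is a form of Gauss's theorem on the existence of genera, and it also follows from Dirichlet's theorem by taking $d$ prime and $v=1$.
 See Lemmermeyer~\cite{Lem11} for genus theory as a substitute for Dirichlet's theorem.
 The positivity of $r$ on squares is borrowed from the standard elementary proof that $L(1,\chi)\neq0$ for a real non-principal character \cite[Chapter~6]{Apo76}, and the weight $\log(x/n)$ in \eqref{eq:average} is a standard smoothing.
 Because we compare the class of $m$ with the class of $1$, the main terms cancel and $L(1,\chi)$ never has to be introduced.
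\end{remark}

\end{document}
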